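\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\cone}{\mathcal{P}}
\newcommand{\qloc}{\mathfrak{A}}
\newcommand{\qreg}{\mathfrak{A}^{\mathrm{c}}}
\newcommand{\idop}{\boldsymbol{1}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vntens}{\mathbin{\bar\otimes}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
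\numberwithin{equation}{section}

\title{The relativistic KMS condition in massive two-dimensional theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vacuum correlation functions are analytic in a tube over the light cone. Bros and Buchholz proposed that a part of this tube survives at positive temperature. Does their ``relativistic KMS condition'' follow from properties of the vacuum sector? We prove that it does in 1+1 dimensions, for every theory with a mass gap, the split property for wedges, and energy nuclearity. The condition holds in every homogeneous locally normal KMS state, of which there is at most one at each temperature, and in the thermodynamic limits of local Gibbs states. The proof extends the system--bath estimate behind quantum $L^4$ inequalities from the vacuum to Gibbs traces. An example in 3+1 dimensions shows that a mass gap and nuclearity alone do not suffice.
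\end{abstract}

\section{Introduction}\label{sec:intro}

In the vacuum sector of a quantum field theory (QFT), the energy is positive in every Lorentz frame. As a consequence, correlation functions extend analytically to translations $z$ with $\im z$ in the forward light cone $V_+$. An equilibrium state $\omega$ at inverse temperature $\beta$, with rest frame $e$, is characterized instead by the KMS condition, which provides a continuation in the time variable only. Bros and Buchholz \cite{BB94} proposed that in a relativistic theory more is true: the function $x\mapsto\omega(A\alpha_x(B))$ should be analytic in the tube
\begin{equation}\label{eq:tube}
   \{ z : \im z \in V_+\cap(\beta e-V_+) \}.
\end{equation}
This \emph{relativistic KMS condition} has since served as the substitute for the spectrum condition in thermal QFT.

Its status has remained that of a postulate. Starting from the construction of KMS states by Buchholz and Junglas \cite{BJ89}, it was obtained in \cite{BB94} under additional hypotheses on boundary effects in the thermodynamic limit. It can be read off for free fields. For the Wightman functions of the $P(\phi)_2$ model it was proved by G\'erard and J\"akel \cite{GJ07} and by J\"akel and Robl \cite{JR14}, using the Euclidean functional integral and its symmetry under exchange of the axes \cite{HK74}. The corresponding decay at large spacelike momenta was studied in \cite{BPR20}. We know of no derivation from model-independent properties of the vacuum sector, and our purpose is to give one.

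The difficulty is one of volume. Let $C$ be an operator that confines the system to a box, and let $P$ be the energy-momentum operator. The continuation to $z=iy$ is
\begin{equation}\label{eq:box}
   \Tr\big(A\,e^{-y\cdot P}B\,e^{-(\beta e-y)\cdot P}C\big)\big/\Tr\big(e^{-\beta H}C\big).
\end{equation}
H\"older's inequality bounds this by a ratio of partition functions. Unless $y$ is parallel to $e$, these belong to different rest frames, and the ratio grows exponentially with the size of the box. What one needs is a bound in terms of the region occupied by $A$ and $B$.

We obtain it from an idea of Bostelmann, Cadamuro and Sangaletti \cite{BCS25}. They regard the algebra $\M$ of a wedge as a thermal system and its commutant as a bath. A bath operator $T'$ is then estimated by commuting it past $A\in\M$ and distributing a quarter power of the modular operator over the scalar product \cite[Lemma~2.2]{BCS25}:
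\begin{equation}\label{eq:l4}
   |(A\Omega,T'A\Omega)| \leq \|\Delta^{1/4}A^*A\Omega\|\,\|\Delta^{-1/4}T'\Omega\|.
\end{equation}
The first factor is the square of the noncommutative $L^4$ norm of $A\Omega$. Now $e^{-y\cdot P}$ maps the vectors $\Delta^{1/4}A^*A\Omega$ to vectors of the same kind, for \emph{every} $y\in\overline{V_+}$. We show that traces can be computed with matrices of such vectors. Therefore \eqref{eq:l4} has an analogue for the traces in \eqref{eq:box}, in which any point of space may be chosen to separate system and bath. Repeated use of it fills the box with copies of $A$ and $B$, so that only a fixed share of the volume factor falls on each copy.

This handles particular boundary conditions. To reach an \emph{arbitrary} homogeneous locally normal KMS state, we exchange a long segment of it with the contents of a box in the vacuum sector, and show that the exchange costs a bounded amount of energy with high probability. The outcome (Theorem~\ref{thm:main}) is the following: \emph{In a 1+1-dimensional QFT with a mass gap, the split property for wedges, and energy nuclearity, there is at most one homogeneous locally normal KMS state at each temperature, and it fulfills the relativistic KMS condition.}

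Several ingredients have a history. Reflection positivity for wedges in the vacuum was studied by Casini \cite{Cas11}. The relation between translations and $e^{-y\cdot P}$ appears, e.g., in \cite{BDL07,KR26}. The iteration is the method of multiple reflections \cite{FILS78,GJ87}. Our cutoffs are a variant of those in \cite{BJ89}. Uniqueness of KMS states from bounded surface energy is classical for spin chains \cite{Ara75}; for completely rational chiral theories, uniqueness was shown by other means in \cite{CLTW12}.

We proceed as follows. Section~\ref{sec:reflect} fixes the assumptions and extends \eqref{eq:l4} to traces. In Section~\ref{sec:transfer} we construct from this a seminorm on local observables, and show that KMS states bounded by it are analytic in \eqref{eq:tube}. Section~\ref{sec:equilibrium} contains the main theorem. Section~\ref{sec:example} gives a nuclear theory in 3+1 dimensions with a KMS state that violates the condition, and Section~\ref{sec:conclusions} lists what remains open. A lemma on traces is proved in Appendix~\ref{app:trace}.

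\section{Reflection inequalities}\label{sec:reflect}

We describe a theory on two-dimensional Minkowski space by its wedge algebra, as in \cite{Bor92,BL04,Lec08}. Let $U(x)=e^{iP\cdot x}$ be a strongly continuous unitary representation of $\R^2$ on $\Hil$ with spectrum in $\overline{V_+}$. We write $e=(1,0)$, $H=P\cdot e$, $\alpha_x=\operatorname{Ad}U(x)$, and $\tau_s=\alpha_{(0,s)}$ for the spatial translations. Let $\M$ be a von Neumann algebra with $\alpha_x(\M)\subset\M$ for $x^1\geq|x^0|$, and let $\Omega$ be a $U$-invariant unit vector, cyclic and separating for $\M$. The vacuum state is $\omega_0=(\Omega,\cdot\,\Omega)$, and $E_\Omega$ is the projector onto $\Omega$. With $\M_s=\tau_s(\M)$, the algebra of the double cone over $[u,v]$ is
\begin{equation}
   \A[u,v]\coloneqq\M_u\cap\M_v'.
\end{equation}
Until the end of Section~\ref{sec:equilibrium} we assume:
\begin{enumerate}
 \item[(G)] \emph{(Mass gap)} $H\geq m(\idop-E_\Omega)$ for some $m>0$.
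 \item[(S)] \emph{(Split property for wedges)} For each $s>0$ there is a type I factor between $\M_s$ and $\M$.
 \item[(N)] \emph{(Energy nuclearity)} For each $\kappa>0$ there is $c(\kappa)>0$ such that for $v-u\geq2$, the map $\A[u,v]\to\Hil$, $A\mapsto e^{-\kappa H}A\Omega$, has nuclear norm at most $e^{c(\kappa)(v-u)}$.
\end{enumerate}
Condition (N) is that of Buchholz and Wichmann \cite{BW86}, on which \cite{BJ89,BB94} are based; we need no information on how $c$ depends on $\kappa$. Condition (S) is the customary one for massive theories in two dimensions \cite{Mue98}, and follows from modular nuclearity \cite{BL04}.

Let $\Delta,J$ be the modular objects of $(\M,\Omega)$, and write $\bar a\coloneqq JaJ$. For $a,b\in\M$ one has
\begin{equation}\label{eq:vacuumrp}
   \omega_0(\bar b a)=(\Delta^{1/4}b\Omega,\Delta^{1/4}a\Omega),
\end{equation}
which is the identity underlying \eqref{eq:l4}. By Borchers' theorem \cite{Bor92}, $JU(x)J=U(-x)$ and $\Delta^{it}U(x)=U(\Lambda_{-2\pi t}x)\Delta^{it}$, where $\Lambda_s$ is the boost of rapidity $s$. Apply the second relation to $a\Omega$, with $x=(y^1,y^0)$ and $y\in\overline{V_+}$. Both sides continue analytically to $-\frac12\leq\im t\leq0$, where $\im\Lambda_{-2\pi t}x\in\overline{V_+}$. At $t=-i/4$ we find
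\begin{equation}\label{eq:euclid}
   e^{-y\cdot P}\Delta^{1/4}a\Omega=\Delta^{1/4}\alpha_{(y^1,y^0)}(a)\Omega, \qquad a\in\M,\; y\in\overline{V_+}.
\end{equation}

Let $M_k(\Hil)$ be the Hilbert space of $k\times k$ matrices with entries in $\Hil$, and let $\cone_k$ be the closure of the set of all $[\Delta^{1/4}a_{ij}\Omega]$ with $[a_{ij}]\in M_k(\M)$ positive. This is the natural cone of $M_k(\M)$ for the vector $[\delta_{ij}\Omega]$. We use two of its standard properties \cite[Sec.~2.5.4]{BR}: any two of its elements have a nonnegative scalar product; and if $[\xi_{ij}]\in\cone_k$ and $a_i\in\M$, then $[a_i\bar a_j\xi_{ij}]\in\cone_k$.

\begin{definition}
An $n\times n$ matrix $[T^{\mu\nu}]$ of bounded operators on $\Hil$ is called \emph{reflection positive} if for every $k$, the map $[\xi_{\mu i,\nu j}]\mapsto[T^{\mu\nu}\xi_{\mu i,\nu j}]$ preserves $\cone_{nk}$.
\end{definition}

The property is stable under sums, entrywise products, and entrywise strong limits. Below, the \emph{density} of $\omega_0$ on a type I factor is the element of that factor which represents $\omega_0$ with respect to its standard trace. It lies between $0$ and $\idop$.

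\begin{lemma}\label{lem:examples}
The following matrices are reflection positive:
\begin{enumerate}[(i)]
 \item $T^{\mu\nu}=a_\mu\bar a_\nu$, where $a_\mu\in\M$;
 \item the constant matrices $T^{\mu\nu}=e^{-y\cdot P}$, $y\in\overline{V_+}$, and $T^{\mu\nu}=E_\Omega$;
 \item the densities $T^{\mu\nu}$ of $\omega_0$ on $\N^\mu\vee\bar\N^\nu$, where the $\N^\mu\subset\M$ are type I factors.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) was recalled above. Part (ii) follows from \eqref{eq:euclid}, and from $E_\Omega=\lim_{t\to\infty}e^{-tH}$. For (iii), let $f^\mu_p$, $p=(i,j)$, be matrix units of $\N^\mu$, and put $\eta^\mu_p=\Delta^{1/4}f_p^{\mu*}\Omega$. By \eqref{eq:vacuumrp},
\begin{equation}
   T^{\mu\nu}=\sum_{p,p'}\omega_0\big(f_p^{\mu*}\bar f_{p'}^{\nu*}\big)f^\mu_p\bar f^\nu_{p'}
   =\sum_{p,p'}(\eta^\nu_{p'},\eta^\mu_p)\,f^\mu_p\bar f^\nu_{p'},
\end{equation}
understood as the strong limit of the sums with all indices at most $K$. Such a partial sum equals $\sum_l b^\mu_l\bar b^\nu_l$, where $b_l^\mu=\sum_p(\zeta_l,\eta_p^\mu)f_p^\mu\in\M$ and $(\zeta_l)$ is an orthonormal basis of the span of the finitely many $\eta^\mu_p$ involved. So (i) applies.
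\end{proof}

\begin{proposition}\label{prop:trace}
If $[T^{\mu\nu}]$ is reflection positive and its entries are of trace class, then the matrix $[\Tr T^{\mu\nu}]$ is positive semidefinite.
\end{proposition}
\begin{proof}
If $[\xi_{ij}]\in\cone_k$ and $c\in\mathbb{C}^n$, then the matrices with $(\mu i,\nu j)$ entries $\xi_{ij}$, respectively $c_\mu\overline{c_\nu}\xi_{ij}$, lie in $\cone_{nk}$. Hence
\begin{equation}
   \sum_{\mu,\nu}\overline{c_\mu}c_\nu\sum_{i,j\leq k}(\xi_{ij},T^{\mu\nu}\xi_{ij})\geq0.
\end{equation}
By Lemma~\ref{lem:approx} in the appendix, which relies on (S), the trace is a limit of sums of the inner type.
\end{proof}

For $T^{\mu\nu}=a_\mu\bar a_\nu E_\Omega$ with $a_1=A^*A$ and $\bar a_2=T'$, this is \eqref{eq:l4} for bounded $T'$.

\section{Local Gibbs states and the transfer norm}\label{sec:transfer}

Let $\qloc$ be the $C^*$-algebra generated by the $\A[u,v]$, whose elements we call \emph{local}. Let $\qreg$ be the $C^*$-subalgebra generated by those local $A$ for which $x\mapsto\alpha_x(A)$ is norm continuous. A state is \emph{homogeneous} if it is invariant under all $\tau_s$, and \emph{locally normal} if it is normal on each $\A[u,v]$.

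Fix $0<\beta<\infty$. We consider homogeneous $\beta$-KMS states $\omega$ for $t\mapsto\alpha_{te}$ of two kinds: locally normal ones on $\qloc$, and arbitrary ones on $\qreg$. In either case, translations are implemented in the GNS representation by a strongly continuous group $e^{iP_\omega\cdot x}$ that fixes the GNS vector $\Omega_\omega$. This vector is separating for the generated von Neumann algebra $\Rep$, with modular operator $e^{-\beta L}$, $L=P_\omega\cdot e$ \cite[Sec.~5.3.1]{BR}. We omit the symbol for the representation.

\begin{definition}\label{def:rkms}
We say that $\omega$ fulfills the \emph{relativistic KMS condition} if for all local $A,B$ in its domain there is a function $F$, analytic in the tube \eqref{eq:tube} and continuous up to the planes $\im z=0$ and $\im z=\beta e$, such that
\begin{equation*}
   F(x)=\omega(A\alpha_x(B)),\qquad F(x+i\beta e)=\omega(\alpha_x(B)A)\qquad\text{for all real }x.
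\end{equation*}
\end{definition}

We will derive this property from an inequality for $\omega$. In order to state it, we first introduce finite boxes, and then a seminorm built from their traces.

\subsection{Cutoffs}

Fix a type I factor $\N$ with $\M_1\subset\N\subset\M$. For $I=[u,v]$, $u\leq v$, set
\begin{equation}
   \F_I\coloneqq\big(\tau_u(\bar\N)\vee\tau_v(\N)\big)',\qquad\text{so that}\quad\A[u,v]\subset\F_I\subset\A[u-1,v+1].
\end{equation}
This is a type I factor. Our cutoff $C_I\in\F_I'$ is the density of $\omega_0$ on $\F_I'$. It is covariant under $\tau_s$ and commutes with $\A[u,v]$. We abbreviate $\F_r=\F_{[-r,r]}$ and $C_r=C_{[-r,r]}$.

Let $R_I$ be the map $a\mapsto a\Omega$ from the Hilbert--Schmidt class of $\F_I$ to $\Hil$. With matrix units $f_{ij}$ of $\F_I$, one has $R_IR_I^*=\sum_{ij}f_{ij}E_\Omega f_{ji}=C_I$. Since the Hilbert--Schmidt norm dominates the operator norm, (N) gives the trace norm bounds
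\begin{equation}\label{eq:tracenorm}
   \|e^{-\kappa H}C_I\|_1\leq\|e^{-\kappa H}C_I^{1/2}\|_1=\|e^{-\kappa H}R_I\|_1\leq e^{c(\kappa)(|I|+2)}.
\end{equation}
Thus we can define the partition function and the \emph{local Gibbs state},
\begin{equation}
   Z(|I|)\coloneqq\Tr(e^{-\beta H}C_I),\qquad
   \omega_r(X)\coloneqq\frac{\Tr(Xe^{-\beta H}C_r)}{Z(2r)},\quad X\in\A[-r,r].
\end{equation}
The latter is a state because $X$ commutes with $C_r^{1/2}$.

Let $\rho_r$ be the density of $\omega_0$ on $\tau_r(\N)$; the number $\gamma\coloneqq\omega_0(\rho_r)>0$ does not depend on $r$. By Lemma~\ref{lem:examples}(iii), for $v_\mu\geq0$ and $r\geq0$ the matrices
\begin{equation}\label{eq:cutoffrp}
   \big[C_{[-v_\nu,v_\mu]}\big]\qquad\text{and}\qquad\begin{pmatrix}C_r&\rho_r\\ \bar\rho_r&\idop\end{pmatrix}
\end{equation}
are reflection positive. (For the second, take $\N^1=\tau_r(\N)$ and $\N^2=\mathbb{C}\idop$.)

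\begin{lemma}\label{lem:pressure}
One has $Z(l)\geq\gamma^2$. There is a number $0\leq q<\infty$ such that, as $l\to\infty$,
\begin{equation*}
   l^{-1}\log Z(l)\to q,\qquad Z(l+s)/Z(l)\to e^{qs}\quad\text{for every }s\in\R.
\end{equation*}
\end{lemma}
\begin{proof}
Multiply the second matrix in \eqref{eq:cutoffrp} by $E_\Omega$. Proposition~\ref{prop:trace} yields $Z(2r)\geq\omega_0(C_r)\geq\gamma^2$. Multiplying the first matrix by $e^{-\beta H}$, we get $Z(v_1+v_2)^2\leq Z(2v_1)Z(2v_2)$. So $\log Z$ is midpoint convex and locally bounded, hence convex. It lies between a constant and an affine function by \eqref{eq:tracenorm}, so its slope has a finite nonnegative limit.
\end{proof}

\subsection{The transfer norm}

Let $\Gamma_0\coloneqq\overline{V_+}\cap(\beta e-V_+)$. For $y\in\Gamma_0$ put $\kappa(y)\coloneqq\beta-y^0-|y^1|>0$, so that $(\beta e-y)\cdot P\geq\kappa(y)H$. By a \emph{word} we mean a triple $w=(v;a,b)$ with $v\geq0$ and $a,b\in\M$. On formal linear combinations of words, define a sesquilinear form by
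\begin{equation}\label{eq:form}
   \langle w',w\rangle_y\coloneqq\Tr\big(\bar a'a\,e^{-y\cdot P}\,\bar b'b\,e^{-(\beta e-y)\cdot P}C_{[-v',v]}\big).
\end{equation}
It is positive semidefinite by Lemma~\ref{lem:examples} and Proposition~\ref{prop:trace}; call the seminorm $\|\cdot\|_y$. Let $\W$ be the span of the words $(v;a,\idop)$ with $a\in\A[0,v]$. On $\W$ the form does not depend on $y$, and we drop the subscript there.

For $A,B\in\A[0,\ell]$, we define a linear \emph{transfer operator} by
\begin{equation}
   T_{A,B}(v;a,b)\coloneqq\big(v+\ell;\,A\tau_\ell(a),\,B\tau_\ell(b)\big).
\end{equation}
The operator $T_A\coloneqq T_{A,\idop}$ preserves $\W$. The next lemma is the step in which the volume of the box drops out.

\begin{lemma}\label{lem:multiple}
For $y\in\Gamma_0$ and any linear combination $\chi$ of words,
\begin{equation*}
   \|T_{A,B}\chi\|_y\leq e^{c(\kappa)\ell}\|A\|\|B\|\,\|\chi\|_y\qquad\text{whenever }0<\kappa\leq\kappa(y).
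\end{equation*}
For $\chi\in\W$ one has $\|T_A\chi\|\leq e^{q\ell}\|A\|\,\|\chi\|$.
\end{lemma}
\begin{proof}
Translating all operators in the trace by $-\ell$, and using that $\A[0,\ell]$ commutes with $\M'$ and $\M_\ell$, we see that $T_{\tau_\ell(\bar A),\tau_\ell(\bar B)}$ is a formal adjoint $T^\dagger$ of $T=T_{A,B}$. Iterating the Cauchy--Schwarz inequality gives, for $N=2^k$,
\begin{equation}
   \|T\chi\|_y^2\leq\|\chi\|_y^{2-2/N}\,\big\langle\chi,(T^\dagger T)^N\chi\big\rangle_y^{1/N}.
\end{equation}
On a word, $(T^\dagger T)^N$ increases $v$ by $2N\ell$ and multiplies the norms of $a$ and $b$ by at most $\|A\|^{2N}$ and $\|B\|^{2N}$. By \eqref{eq:tracenorm}, the last scalar product is therefore at most $K_\chi(e^{c(\kappa)\ell}\|A\|\|B\|)^{2N}$, with $K_\chi$ independent of $N$. Let $N\to\infty$.

For the second claim, replace \eqref{eq:tracenorm} by the bound $|\Tr(Ye^{-\beta H}C_{[u,v]})|\leq\|Y\|Z(v-u)$ for $Y\in\A[u,v]$, and use Lemma~\ref{lem:pressure}.
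\end{proof}

\begin{definition}
The \emph{transfer norm} of $X\in\A[0,\ell]$ is
\begin{equation*}
   \|X\|_{\beta,\ell}\coloneqq e^{-q\ell}\sup\big\{|\langle\chi',T_X\chi\rangle| : \chi,\chi'\in\W,\ \|\chi\|,\|\chi'\|\leq1\big\}.
\end{equation*}
A state $\omega$ \emph{fulfills the transfer inequality} if $|\omega(X)|\leq\|X\|_{\beta,\ell}$ for all $\ell>0$ and all $X\in\A[0,\ell]$ in its domain.
\end{definition}

Since $\langle\chi',T_X\chi\rangle$ is linear in $X$, this is a seminorm, and $\|X\|_{\beta,\ell}\leq\|X\|$ by Lemma~\ref{lem:multiple}. Replacing $a,a',X$ with their adjoints conjugates both $\langle w',w\rangle$ and $\langle w',T_Xw\rangle$ for words in $\W$. Hence $\|X^*\|_{\beta,\ell}=\|X\|_{\beta,\ell}$.

\subsection{Analyticity}

Let $\Gamma\coloneqq\Gamma_0\cup(\beta e-\Gamma_0)$. This is the closed double cone with tips $0$ and $\beta e$, with the two corners $(\beta/2,\pm\beta/2)$ removed.

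\begin{proposition}\label{prop:analytic}
Let $\omega$ be a homogeneous $\beta$-KMS state of one of the two kinds above, fulfilling the transfer inequality. Then for each $r>0$ and $y\in\Gamma$ there is $K_{r,y}<\infty$ such that
\begin{equation}\label{eq:mainbound}
   \|e^{-y\cdot P_\omega/2}A\Omega_\omega\|\leq K_{r,y}\|A\|
\end{equation}
for all $A\in\A[-r,r]$ in the domain of $\omega$. Moreover, $\omega$ fulfills the relativistic KMS condition.
\end{proposition}
\begin{proof}
Let $\|A\|\leq1$, and let $\mu_A$ be the spectral measure of $P_\omega$ in the vector $A\Omega_\omega$. Fix $y\in\Gamma_0$ and $0<\epsilon<1$, and set $s_0=\epsilon^{-1/2}$, $\ell=2(r+\beta s_0)$. After a spatial translation of $A$, we have $\alpha_{sy}(A)\in\A[0,\ell]$ for $|s|\leq s_0$.

For words $w,w'\in\W$, consider
\begin{equation}
   G(\zeta)\coloneqq\Tr\big(\bar a'A^*\tau_\ell(a)\,U(\zeta y)\,A\,U(i\beta e-\zeta y)\,C_{[-v',v+\ell]}\big),\qquad0\leq\im\zeta\leq1,
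\end{equation}
and extend sesquilinearly to $\chi,\chi'\in\W$ of norm at most 1. By \eqref{eq:tracenorm}, $G$ is continuous on the strip and analytic inside. For $|s|\leq s_0$ and $0\leq\vartheta\leq1$,
\begin{equation}
   G(s+i\vartheta)=\langle\chi',T_{A^*,\alpha_{sy}(A)}\chi\rangle_{\vartheta y},\qquad
   G(s)=\langle\chi',T_{A^*\alpha_{sy}(A)}\chi\rangle.
\end{equation}
The norms of $\chi,\chi'$ do not depend on $\vartheta$. So Lemma~\ref{lem:multiple} gives $|G|\leq e^{c(\kappa(y))\ell}$ on this rectangle.

For $\lambda\geq1$ let $g(s)=e^{i\lambda s-\epsilon\lambda s^2}$ and $X_\lambda=\int_{-s_0}^{s_0}g(s)A^*\alpha_{sy}(A)\,\di s$. On the three other sides of the rectangle we have $|g|\leq e^{-(1-\epsilon)\lambda}$. By Cauchy's theorem and $q\geq0$,
\begin{equation}
   |\omega(X_\lambda)|\leq\|X_\lambda\|_{\beta,\ell}\leq(2s_0+2)\,e^{c(\kappa(y))\ell}\,e^{-(1-\epsilon)\lambda}.
\end{equation}
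The state $\omega$ can be taken under the integral, by local normality or by norm continuity. Extending the integration to $\R$ changes the result by at most $s_0e^{-\lambda}$, and produces
\begin{equation}
   \sqrt{\pi/\epsilon\lambda}\int e^{-(\lambda+y\cdot p)^2/4\epsilon\lambda}\,\di\mu_A(p).
\end{equation}
It follows that $\mu_A\{|y\cdot p+\lambda|\leq1\}\leq K\sqrt\lambda\,e^{-(1-\epsilon)\lambda}$, with $K$ independent of $\lambda$ and $A$. Summing over $\lambda\in\mathbb{N}$ gives \eqref{eq:mainbound} at $\vartheta y$ for $0\leq\vartheta<1-\epsilon$. Every point of $\Gamma_0$ is of this form.

The modular conjugation $J_\omega$ commutes with the translations, and $A^*\Omega_\omega=J_\omega e^{-\beta L/2}A\Omega_\omega$. So the left-hand side of \eqref{eq:mainbound} is unchanged under $(y,A)\mapsto(\beta e-y,A^*)$, and the estimate holds on $\Gamma$.

Finally, let $F(z)=\int e^{iz\cdot p}\,\di\mu(p)$, with $\mu$ the complex spectral measure of $P_\omega$ between $A^*\Omega_\omega$ and $B\Omega_\omega$. By \eqref{eq:mainbound} the integral converges absolutely for $\im z\in\Gamma$. Each point of $\Gamma$ has a relative neighbourhood which is a compact parallelogram in $\Gamma$, and there $e^{-y\cdot p}$ is dominated by the sum of its values at the vertices. Hence $F$ is continuous on $\R^2+i\Gamma$ and analytic in the interior. Its value at $x+i\beta e$ is given by the ordinary KMS condition.
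\end{proof}

\section{Equilibrium states}\label{sec:equilibrium}

We are now in a position to state the main result.

\begin{theorem}\label{thm:main}
Assume (G), (S) and (N), and let $0<\beta<\infty$.
\begin{enumerate}[(a)]
 \item Every homogeneous locally normal $\beta$-KMS state on $\qloc$ fulfills the relativistic KMS condition and the estimate \eqref{eq:mainbound}.
 \item There is at most one such state.
 \item Every weak-$*$ limit point on $\qreg$ of the local Gibbs states $\omega_r$, $r\to\infty$, is a homogeneous $\beta$-KMS state which fulfills the relativistic KMS condition and \eqref{eq:mainbound}. In particular, relativistic KMS states on $\qreg$ exist at every temperature.
\end{enumerate}
\end{theorem}
\begin{proof}
The states in (a) fulfill the transfer inequality. This is Proposition~\ref{prop:transfer} below, which needs the preparations in Sections~\ref{sec:exterior} and \ref{sec:exchange}. The states in (c) are homogeneous, KMS, and fulfill the same inequality by Proposition~\ref{prop:limit}. In both cases Proposition~\ref{prop:analytic} applies. Part (b) is Proposition~\ref{prop:unique}.
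\end{proof}

Taking $y=(\beta/2,\pm b)$ in \eqref{eq:mainbound}, one finds for every $0<b<\beta/2$ that
\begin{equation}
   \mu_A\{|p^0|\leq E,\ |p^1|\geq k\}\leq K\|A\|^2e^{\beta E/2-bk},
\end{equation}
where $K$ depends on $b$ and on the localization region of $A$. This is the decay at large spacelike momenta discussed in \cite{BPR20}.

\subsection{The exterior of a box}\label{sec:exterior}

For comparison with a given KMS state, we use the following normal states on $\mathfrak{B}(\Hil)$:
\begin{equation}
   \varrho_v(X)\coloneqq Z(2v)^{-1}\Tr(DXDC_v),\qquad D\coloneqq e^{-\beta H/2}.
\end{equation}
At some distance from the box they are close to the vacuum.

\begin{lemma}\label{lem:exterior}
Let $0<\epsilon<1$ and $v=(1-\epsilon)r$. As $r\to\infty$, the norms of the restrictions of $\varrho_v-\omega_0$ to $\M_{r-1}$ and to $\M_{1-r}'$ tend to zero. Further, $\liminf_r\varrho_v(C_r)\geq\gamma^2$.
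\end{lemma}
\begin{proof}
Let $s\geq1$ and $X\in\M_{v+s}$ with $\|X\|\leq1$. Put $Y=\tau_{-v}(X)-\omega_0(X)\idop\in\M_s$ and $w=(0;\idop,Y)$. With $y=\beta e/2$, translation invariance of the trace gives
\begin{equation}\label{eq:extcs}
   Z(2v)\,|\varrho_v(X)-\omega_0(X)|=|\langle(2v;\idop,\idop),w\rangle_y|\leq Z(4v)^{1/2}\|w\|_y.
\end{equation}
Choose an orthonormal basis $(a_j)$ of the Hilbert--Schmidt class of $\F_0$ consisting of singular vectors of $DR_{[0,0]}$. The numbers $\sigma_j=\|Da_j\Omega\|$ are summable by \eqref{eq:tracenorm}, and
\begin{equation}
   \|w\|_y^2=\sum_jt_j,\qquad t_j\coloneqq\Tr(a_j^*D\,\bar YY\,Da_jE_\Omega),\qquad|t_j|\leq4\sigma_j^2.
\end{equation}

For a second bound on $t_j$, note that $a_j\in\A[-1,1]$ and $\|a_j\|\leq1$. Thus $\tau_{-1}(a_j)=\bar a$ and $\tau_{-1}(\bar Y)=\bar b$ with $a,b\in\M$, while $Y_1\coloneqq\tau_{-1}(Y)\in\M_{s-1}$. Consider the reflection positive $2\times2$ matrix
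\begin{equation}
   T^{\mu\nu}=x_\mu^*\bar x_\nu^*\,D\,z_\mu\bar z_\nu\,D\,x_\mu\bar x_\nu\,E_\Omega,\qquad(x_1,z_1)=(\idop,Y_1),\quad(x_2,z_2)=(a,b).
\end{equation}
We have $\Tr T^{12}=t_j$ and $\Tr T^{22}\leq4$. By \eqref{eq:vacuumrp}, \eqref{eq:euclid}, (G) and $\omega_0(Y)=0$,
\begin{equation}
   \Tr T^{11}=\|\Delta^{1/4}Y_1\Omega\|^2=\|e^{-(s-1)H}\Delta^{1/4}\tau_{-s}(Y)\Omega\|^2\leq4e^{-2m(s-1)}.
\end{equation}
Proposition~\ref{prop:trace} gives $|t_j|\leq4e^{-m(s-1)}$. The geometric mean of the two bounds yields $\|w\|_y^2\leq4e^{-m(s-1)/2}\sum_j\sigma_j$.

Now take $s=\epsilon r-1$ in \eqref{eq:extcs}. Since $Z(4v)^{1/2}/Z(2v)=e^{o(r)}$ by Lemma~\ref{lem:pressure}, the claim for $\M_{r-1}$ follows. That for $\M'_{1-r}$ follows by conjugation with $J$, which commutes with $H$ and $C_v$. Lastly, Proposition~\ref{prop:trace} and \eqref{eq:cutoffrp} give $\varrho_v(C_r)\geq\varrho_v(\rho_r)^2$, and $\varrho_v(\rho_r)\to\gamma$.
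\end{proof}

\subsection{Exchange of segments}\label{sec:exchange}

We now take two copies of the theory, with translations acting on both. Let $V_r\in\F_r\vntens\F_r$ be the tensor flip of this type I factor. It is a selfadjoint unitary which commutes with $C_r\otimes\idop$, and $V_r(X\otimes\idop)V_r=\idop\otimes X$ for $X\in\A[-r,r]$. Its failure to commute with the dynamics is confined to the two ends of the interval.

\begin{lemma}\label{lem:cocycle}
There are strongly continuous families of unitaries $u_t^\pm\in\A[-2,2]\vntens\A[-2,2]$, $|t|\leq1$, with $u_0^\pm=\idop$, such that
\begin{equation*}
   V_r\,\alpha_{te}(V_r)=\tau_{-r}(u_t^-)\,\tau_r(u_t^+)\qquad\text{for all }r\geq1.
\end{equation*}
\end{lemma}
\begin{proof}
Let $S^+$ and $S^-$ be the flips of $\N\vntens\N$ and $\bar\N\vntens\bar\N$, and set $u_t^\pm=S^\pm\alpha_{te}(S^\pm)$. Since $\M_2\subset\alpha_{te}(\N)\subset\M_{-1}$, both factors of $u_t^+$ lie in $\M_{-1}\vntens\M_{-1}$ and implement the flip on $\M_2\vntens\M_2$. So $u_t^+$ commutes with the latter algebra, and lies in $\A[-1,2]\vntens\A[-1,2]$. The argument for $u_t^-$ is the mirror image.

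The flip of $\Hil\otimes\Hil$ is the product of the commuting involutions $V_r$, $\tau_{-r}(S^-)$ and $\tau_r(S^+)$, and it is invariant under $\alpha_{te}$. For $r\geq1$ and $|t|\leq1$, the time translates of the second and third factor lie in $\M'\vntens\M'$ and $\M\vntens\M$ respectively. The formula follows.
\end{proof}

All operators in the formula are local, so it persists in any tensor product of locally normal representations. For a normal state or weight $\varphi$ in such a representation, write $\|X\|_\varphi=\varphi(X^*X)^{1/2}$. For states, the lemma implies
\begin{equation}\label{eq:tight}
   \|\alpha_{te}(V_r)-V_r\|_\varphi\leq\sum_\pm\big(2-2\operatorname{Re}\varphi(\tau_{\pm r}(u_t^\pm))\big)^{1/2},\qquad|t|\leq1.
\end{equation}
This will allow us to replace $V_r$, uniformly in $r$, by its average
\begin{equation}
   V_{r,\eta}\coloneqq(2\pi\eta^2)^{-1/2}\int e^{-t^2/2\eta^2}\alpha_{te}(V_r)\,\di t.
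\end{equation}
The averaged operator can be moved into the commutant at bounded cost. Namely, if $\Phi$ is a faithful normal semifinite weight and $b$ is entire for its modular group $\sigma$, then $\|Xb\|_\Phi\leq\|\sigma_{i/2}(b)\|\,\|X\|_\Phi$ \cite[Lemma~VIII.3.18]{Tak03}. If $\sigma_t=\alpha_{-\beta te}$, this gives
\begin{equation}\label{eq:move}
   \|XV_{r,\eta}\|_\Phi\leq K_\eta\|X\|_\Phi,\qquad K_\eta\coloneqq e^{\beta^2/8\eta^2}.
\end{equation}

\subsection{The transfer inequality for KMS states}

In this subsection, $\omega$ is a homogeneous locally normal $\beta$-KMS state. We first show that events which are likely in $\omega$ are not exponentially unlikely in $\omega_r$.

\begin{lemma}\label{lem:typical}
Let $Q_r\in\A[-r,r]$ be projections, for a sequence $r\to\infty$, with $\inf_r\omega(Q_r)>0$. Then $r^{-1}\log\omega_r(Q_r)\to0$.
\end{lemma}
\begin{proof}
Fix $0<\epsilon<1$ and put $v=(1-\epsilon)r$. On $\mathfrak{B}(\Hil)\vntens\Rep$, consider the state $\varphi_r=\varrho_v\otimes\omega$ and the weight $\Phi=\Tr(D\,\cdot\,D)\otimes\omega$. The weight is faithful, normal and semifinite, with modular group $\alpha_{-\beta te}$. Since $C_v\leq\idop$, we have $\varphi_r\leq\Phi/Z(2v)$.

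For the contraction $X=C_r^{1/2}Q_r\otimes\idop$ we compute
\begin{equation}
   \|XV_r\|_{\varphi_r}^2=\varphi_r(C_r\otimes Q_r)=\varrho_v(C_r)\,\omega(Q_r),\qquad\|X\|_\Phi^2=Z(2r)\,\omega_r(Q_r).
\end{equation}
Together with \eqref{eq:move}, this yields
\begin{equation}\label{eq:compare}
   \big(\varrho_v(C_r)\,\omega(Q_r)\big)^{1/2}\leq\|V_{r,\eta}-V_r\|_{\varphi_r}+K_\eta\Big(\frac{Z(2r)}{Z(2v)}\,\omega_r(Q_r)\Big)^{1/2}.
\end{equation}
By Lemma~\ref{lem:exterior}, the left-hand side exceeds some $\delta>0$ for large $r$. By the same lemma and homogeneity, $\varphi_r(\tau_{\pm r}(u_t^\pm))\to(\omega_0\otimes\omega)(u_t^\pm)$ uniformly in $|t|\leq1$. The limit tends to 1 as $t\to0$, by local normality. So by \eqref{eq:tight} we can fix $\eta$ such that the first term on the right of \eqref{eq:compare} is at most $\delta/2$ for large $r$. Then
\begin{equation}
   \omega_r(Q_r)\geq\frac{\delta^2}{4K_\eta^2}\frac{Z(2v)}{Z(2r)}=e^{-2\epsilon qr+o(r)}.
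\end{equation}
Since $\epsilon$ was arbitrary and $\omega_r(Q_r)\leq1$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:transfer}
The state $\omega$ fulfills the transfer inequality.
\end{proposition}
\begin{proof}
Let $X\in\A[0,\ell]$ be positive and invertible, and let $h=\omega(\log X)$. For $N\in\mathbb{N}$ put $r=N\ell/2$ and $X_j=\tau_{j\ell-r}(X)$, $0\leq j<N$. These operators commute. With $w_0=(0;\idop,\idop)$,
\begin{equation}\label{eq:chess}
   \omega_r(X_0\cdots X_{N-1})=\frac{\langle w_0,T_X^Nw_0\rangle}{Z(2r)}\leq\frac{Z(0)e^{2qr}}{Z(2r)}\|X\|_{\beta,\ell}^N=e^{o(N)}\|X\|_{\beta,\ell}^N.
\end{equation}
Given $\delta>0$, let $Q_r$ be the spectral projection of $N^{-1}\sum_j\log X_j$ for $[h-\delta,\infty)$. That operator has expectation $h$ in $\omega$ and norm at most $\|\log X\|$, so $\omega(Q_r)\geq\delta/(2\|\log X\|+\delta)$. Also $X_0\cdots X_{N-1}\geq e^{N(h-\delta)}Q_r$. Now Lemma~\ref{lem:typical} and \eqref{eq:chess} give $e^{h-\delta}\leq\|X\|_{\beta,\ell}$. Hence
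\begin{equation}
   \omega(\log X)\leq\log\|X\|_{\beta,\ell}.
\end{equation}
Insert $X=\idop+tY$ with $Y=Y^*$ and small $t>0$. Since $\|X\|_{\beta,\ell}\leq1+t\|Y\|_{\beta,\ell}$, the first order in $t$ reads $\omega(Y)\leq\|Y\|_{\beta,\ell}$. For general $Y$, multiply by a phase and take the real part, using that the seminorm is invariant under adjoints.
\end{proof}

\subsection{Uniqueness}

The exchange operator also excludes coexistence of phases. Of the three conditions, only (S) is needed here.

\begin{proposition}\label{prop:unique}
There is at most one homogeneous locally normal $\beta$-KMS state.
\end{proposition}
\begin{proof}
We show that any such $\omega$ is a factor state. Let $z\in\Rep$ be a central projection, $p=z\otimes(\idop-z)$, $\varphi=\omega\otimes\omega$, and $\delta>0$. By \eqref{eq:tight} and homogeneity, there is $\eta$ with $\|V_{r,\eta}-V_r\|_\varphi\leq\delta$ for all $r\geq1$. By Kaplansky's theorem there is a local $A$ with $0\leq A\leq\idop$ and $\|A-z\|_\omega\leq\delta/K_\eta$. For large $r$,
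\begin{equation}
   \|p\|_\varphi=\|pV_r\|_\varphi\leq\|p(A\otimes\idop)V_r\|_\varphi+\|((z-A)\otimes\idop)V_r\|_\varphi.
\end{equation}
The first term equals $\|p(\idop\otimes A)\|_\varphi\leq\|(\idop-z)(A-z)\|_\omega\leq\delta$. The second is at most $2\delta$, by \eqref{eq:move} with $\Phi=\varphi$. Thus $\omega(z)\omega(\idop-z)=0$, and $\Rep$ is a factor.

Now apply this to the mean $\omega$ of two such states. A KMS state dominated by a multiple of $\omega$ is given by a central element of $\Rep$ \cite[Sec.~5.3.2]{BR}, so both states equal $\omega$.
\end{proof}

Homogeneity cannot be omitted. For the free field of mass $m$, the shift by the static solution $e^{mx^1}$ turns the usual KMS state into another locally normal one.

\subsection{The thermodynamic limit}

It remains to treat the limits of the states $\omega_r$, which we extend to $\qloc$ in an arbitrary way.

\begin{proposition}\label{prop:limit}
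Every weak-$*$ limit point $\omega$ of the $\omega_r$ on $\qreg$ is homogeneous, is $\beta$-KMS, and fulfills the transfer inequality.
\end{proposition}
\begin{proof}
The words $w_v=(v;\idop,\idop)$ have scalar products $Z(v+v')$. Lemma~\ref{lem:pressure} therefore gives $\|w_{r+s}-e^{qs}w_r\|/\|w_r\|\to0$ for each $s\in\R$. For $X\in\A[0,\ell]$, boundedness of $T_X$ implies
\begin{equation}
   \omega_r(\tau_s(X))=\frac{\langle w_{r+s},T_Xw_{r-s-\ell}\rangle}{\|w_r\|^2}=e^{-q\ell}\frac{\langle w_r,T_Xw_r\rangle}{\|w_r\|^2}+o(1).
\end{equation}
This shows both homogeneity and the transfer inequality.

For the KMS property we follow \cite{BJ89}. Let $A,B\in\qreg$ be local and $r$ large. On $0\leq\im\zeta\leq\beta$ define
\begin{equation}
   F_r(\zeta)=Z(2r)^{-1}\Tr\big(Ae^{i\zeta H}Be^{-(\beta+i\zeta)H}C_r\big),
\end{equation}
where for $\im\zeta\geq\beta/2$ the fact that $C_r$ commutes with $A$ is used to place it to the left of $e^{i\zeta H}$. This function is continuous, analytic inside the strip, and bounded by $e^{O(r)}$ due to \eqref{eq:tracenorm}. For $|t|\leq r/2$, its values at $t$ and $t+i\beta$ are $\omega_r(A\alpha_{te}(B))$ and $\omega_r(\alpha_{te}(B)A)$. Integrate against $g(t)=e^{-(t-t_0)^2}$ and shift the contour. The contributions from $|t|>r/2$ vanish as $r\to\infty$, and on compact sets the convergence along the subnet is uniform, by norm continuity. Thus
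\begin{equation}
   \int g(t)\,\omega(A\alpha_{te}(B))\,\di t=\int g(t+i\beta)\,\omega(\alpha_{te}(B)A)\,\di t\qquad\text{for all }t_0\in\R.
\end{equation}
The Fourier transform of $g$ has no zeros, so this is the Fourier-transformed form of the KMS condition \cite[Sec.~5.3.1]{BR}. It extends to $\qreg$ by continuity.
\end{proof}

\section{A counterexample with chemical potentials}\label{sec:example}

Condition (S) excludes localized superselection charges \cite{Mue98}, and with them chemical potentials. We show that an assumption of this kind is needed: a mass gap and nuclearity alone do not imply the relativistic KMS condition for all equilibrium states.

We work in 3+1 dimensions, with the obvious reading of Definition~\ref{def:rkms}. Take independent complex free scalar fields $\phi_n$ of mass $n$, for $n=2,3,\ldots$. Let $\A(\mathcal{O})$ be the part of the local field algebra which is invariant under the phase transformations of each field. This is a local, Poincar\'e covariant net with a mass gap. It fulfills the Buchholz--Wichmann condition, because the field net does so whenever $\sum_ne^{-\kappa m_n}<\infty$ for the masses $m_n$ and all $\kappa>0$ \cite{BW86,BJ86}.

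\begin{proposition}
For each $\beta>0$, this net has a homogeneous locally normal $\beta$-KMS state which violates the relativistic KMS condition.
\end{proposition}
\begin{proof}
Let $E_n(\mathbf{k})=(n^2+\mathbf{k}^2)^{1/2}$ and $\nu_n=n-\sqrt n$. Let $\omega$ be the quasifree state in which particles and antiparticles have the occupation numbers $N_n^\pm(\mathbf{k})=(e^{\beta(E_n(\mathbf{k})\mp\nu_n)}-1)^{-1}$. It is homogeneous, and it is KMS for the time translations combined with phase transformations. On the observables it is therefore KMS for the time translations.

The state is a mixture of vacuum states shifted by Gaussian random classical solutions with spectral densities $N_n^\pm$. Multiply their Cauchy data by a smooth function of compact support. The expected square of the resulting one-particle norm is bounded by $\sum_nKn^je^{-\beta\sqrt n}<\infty$, for some $K$ and $j$. So on each local algebra the shift is almost surely implemented by a Weyl operator, and $\omega$ is locally normal.

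Set $k_n=n^{3/4}$ and $p_n^\pm=(E_n(k_n,0,0),\pm k_n,0,0)$. Choose $\chi\in\mathcal{C}_\mathrm{c}^\infty(\R^4)$ whose Fourier transform is positive on the closed ball of radius 2. Let $B_n$ be the field $\phi_n$, smeared so that $B_n^*$ creates a particle with wave function $\sqrt n\,(\hat\chi(p-p_n^+)+\hat\chi(p-p_n^-))$ with respect to the measure $\di^3\mathbf{k}/2E_n$. All $B_n$ are localized in one bounded region $\mathcal{O}$.

The GNS space of the fields is a Fock space of particles and holes. The one-particle vectors $\psi_n^+=B_n^*\Omega_\omega$ and $\psi_n^-=B_n\Omega_\omega$ have opposite charges and uniformly bounded norms. For large $n$, and with $c>0$ independent of $n$, the spectral measure of $\psi_n^+$ has mass at least $c$ within distance 2 of $p_n^+$. That of $\psi_n^-$ has mass at least $c\,e^{-3\beta\sqrt n/2}$ within distance 2 of $-p_n^-$; here we used $E_n(k_n,0,0)-\nu_n\leq\frac32\sqrt n$.

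Let $A_n\in\A(\mathcal{O})$ be the average of $e^{i(B_n+B_n^*)}$ over the phase transformations, and put $A=\sum_nn^{-2}A_n$. The two-particle component of $A_n\Omega_\omega$ is the product of $\psi_n^+$ and $\psi_n^-$, with a coefficient bounded away from zero. For different $n$, these components lie in orthogonal translation invariant subspaces. Consequently, the ball of radius 4 about $p_n^+-p_n^-=(0,2k_n,0,0)$ has $\mu_A$-measure at least $c'n^{-4}e^{-3\beta\sqrt n/2}$. Since $k_n/\sqrt n\to\infty$,
\begin{equation}
   \int e^{-y\cdot p}\,\di\mu_A(p)=\infty\qquad\text{whenever }y^1>0.
\end{equation}
If a function $F$ as in Definition~\ref{def:rkms} existed for the pair $A^*,A$, then the contour argument in Proposition~\ref{prop:analytic}, applied to $\zeta\mapsto F(\zeta y)$, would show this integral to be finite for all $y\in V_+\cap(\beta e-V_+)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

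For massive theories in two dimensions, the relativistic KMS condition is a consequence of standard properties of the vacuum sector, with no hypothesis on boundary effects and no functional integral. The reason is that the wedge algebra is itself a thermal system, and that its system--bath inequality carries over to Gibbs traces with energy weights taken in different Lorentz frames. The same assumptions rule out coexistence of homogeneous locally normal phases at positive temperature.

The results have the following limits. We have not shown that the states in Theorem~\ref{thm:main}(c) extend to locally normal states on $\qloc$; if one does, it is the state of part (a). We have not verified (S) and (N) in any new model, and our statements concern bounded observables, so they do not contain those of \cite{GJ07,JR14} on the fields of $P(\phi)_2$.

Most importantly, (S) cannot hold in more than two dimensions (cf.~\cite{BL04}), and we use it to construct the cutoffs in \eqref{eq:cutoffrp}. By Section~\ref{sec:example}, a theorem in 3+1 dimensions must either select particular KMS states or restrict the superselection structure. Whether the states of \cite{BJ89} always fulfill the condition there remains open.

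\appendix

\section{Traces and natural cones}\label{app:trace}

We prove the approximation used in Proposition~\ref{prop:trace}. Recall that if $\N_1\subset\N_2$ both have $\Omega$ as a cyclic and separating vector, then their modular operators satisfy $\Delta_2\leq\Delta_1$ as forms, since the Tomita operator of $\N_2$ extends that of $\N_1$. By operator monotonicity of the square root,
\begin{equation}\label{eq:monotone}
   \|\Delta_2^{1/4}b\Omega\|\leq\|\Delta_1^{1/4}b\Omega\|,\qquad b\in\N_1.
\end{equation}

\begin{lemma}\label{lem:approx}
Assume (S). For each $s>0$ there are vectors $\xi^s_{ij}\in\Hil$, $i,j\in\mathbb{N}$, with $[\xi^s_{ij}]_{i,j\leq k}\in\cone_k$ for all $k$, such that for every trace class operator $T$,
\begin{equation*}
   \Tr T=\lim_{s\to0}\lim_{k\to\infty}\sum_{i,j\leq k}(\xi^s_{ij},T\xi^s_{ij}).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\N_s$ be a type I factor with $\M_s\subset\N_s\subset\M$. The vector $\Omega$ is cyclic and separating for it; call the modular operator $\Delta_s$. By \eqref{eq:monotone}, applied to both inclusions, the maps
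\begin{equation}
   \iota_s:\Delta_s^{1/4}b\Omega\mapsto\Delta^{1/4}b\Omega\quad(b\in\N_s),\qquad
   \jmath_s:\Delta^{1/4}a\Omega\mapsto\Delta_s^{1/4}\tau_s(a)\Omega\quad(a\in\M)
\end{equation}
extend to contractions on $\Hil$. By \eqref{eq:euclid}, $\iota_s\jmath_s=e^{-sH}$. Hence $e^{-2sH}\leq\iota_s\iota_s^*\leq\idop$, and $\iota_s\iota_s^*\to\idop$ strongly as $s\to0$. It follows that $\Tr(\iota_s^*T\iota_s)\to\Tr T$.

Choose matrix units $f_{ij}$ of $\N_s$ in which the density of $\omega_0$ is $\sum_i\lambda_if_{ii}$, with $\lambda_i>0$. (If there are only finitely many, complete the family below with zeros.) The vectors $(\lambda_i\lambda_j)^{-1/4}\Delta_s^{1/4}f_{ij}\Omega$ form an orthonormal basis of $\Hil$. Let $\xi^s_{ij}$ be their images under $\iota_s$. Then $\Tr(\iota_s^*T\iota_s)=\sum_{ij}(\xi^s_{ij},T\xi^s_{ij})$, with absolute convergence. Finally, $[\xi^s_{ij}]_{i,j\leq k}\in\cone_k$ because the matrix $[(\lambda_i\lambda_j)^{-1/4}f_{ij}]_{i,j\leq k}$ is positive.
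\end{proof}

\end{document}
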